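\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb{Q}} \newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}} \newcommand{\A}{\mathbb{A}}
\newcommand{\fg}{\mathfrak g} \newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k} \newcommand{\fh}{\mathfrak h}
\newcommand{\cT}{\mathcal T}
\newcommand{\bs}{\backslash} \newcommand{\ra}{\rightarrow}

\begin{document}

\title[Modular Symbols and Hecke Averages]{Generalised Modular Symbols
and Hecke Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11F75; Secondary 22E40}


\begin{abstract}
We give a short proof of the criterion of Speh and Venkataramana for
the non-vanishing of a generalised modular symbol: the class coming
from the compact dual cycle is a linear combination of Hecke translates
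of the symbol. In place of Franke's work on Eisenstein cohomology, we
minimise the $L^2$ norm over the Hecke averages of a differential form.
The proof applies to every torsion-free arithmetic group and needs no
passage to a subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:H\ra G$ be a $\Q$-morphism, with finite kernel, between
connected semi-simple $\Q$-groups. Regard the Lie algebra $\fh_0$ of
$H(\R)$ as a subalgebra of the Lie algebra $\fg_0$ of $G(\R)$, and fix
a Cartan decomposition $\fg_0=\fk_0\oplus\fp_0$ which induces one of
$\fh_0$. It determines maximal compact subgroups $K$ and $K_H$, and an
embedding of $Y=H(\R)/K_H$ in $X=G(\R)/K$. Put $d=\dim Y$ and
$D=\dim X$. As in \cite{SV}, we take $G(\R)$ and $H(\R)$ to be
connected (see Remark \ref{conventions}) and fix orientations. Forms
and cohomology have complex coefficients.

\medskip
For a torsion-free arithmetic subgroup $\Gamma\subset G(\Q)$, put
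$S(\Gamma)=\Gamma\bs X$ and $S_H(\Gamma)=f^{-1}(\Gamma)\bs Y$. These
are oriented manifolds, and $f$ induces a proper immersion of the
second in the first (\cite{A}, 2.7; \cite{SV}, section 1). The
{\bf generalised modular symbol}
$[S_H(\Gamma)]\in H^{D-d}(S(\Gamma))$ is the class which satisfies
\[\int_{S(\Gamma)}[S_H(\Gamma)]\wedge\omega=\int_{S_H(\Gamma)}\omega\]
for all closed $d$-forms $\omega$ of compact support on $S(\Gamma)$.

\medskip
Speh and Venkataramana \cite{SV} detect this class by means of the
compact dual $\widehat X=G_u/K$, where $G_u\subset G(\C)$ is the
compact connected group with Lie algebra $\fk_0\oplus i\fp_0$. The
compact dual $\widehat Y=H_u/K_H$ maps to $\widehat X$, and the same
formula defines a class $[\widehat Y]\in H^{D-d}(\widehat X)$.

The $G(\R)$-invariant forms on $X$ and the $G_u$-invariant forms on
$\widehat X$ are both identified, by evaluation at the base point, with
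$(\wedge^*\fp^*)^K=H^*(\fg,K,\C)$, where dropping the subscript $0$
denotes complexification. We call these forms {\bf invariant}, and
write $\alpha\mapsto\widehat\alpha$ for the resulting isomorphism of
algebras. Invariant forms are closed, and each class on $\widehat X$
contains exactly one. The {\bf Borel map}
$j:H^*(\widehat X)\ra H^*(S(\Gamma))$ sends $[\widehat\alpha]$ to
$[\alpha]$.

\medskip
For $a\in G(\Q)$ let $T_a$ be the Hecke operator of the double coset
$\Gamma a\Gamma$. Section 2 is devoted to the following result.

\begin{theorem}\label{nonvan}
For every torsion-free arithmetic subgroup $\Gamma\subset G(\Q)$, the
class $j([\widehat Y])$ lies in the linear span of the Hecke translates
$T_a[S_H(\Gamma)]$, $a\in G(\Q)$. Hence $[S_H(\Gamma)]\neq0$ whenever
$j([\widehat Y])\neq0$.
\end{theorem}

This contains Theorem 1 of \cite{SV}. There $G$ is simply connected
without $\R$-anisotropic $\Q$-factors, $\Gamma$ is a congruence
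subgroup, and the conclusion is drawn for some congruence subgroup
$\Gamma'\subset\Gamma$.

\medskip
The compact case is due to Venkataramana \cite{V}, who uses the
complete reducibility of the Hecke action. In the non-compact case,
\cite{SV} appeals instead to Franke \cite{F}. For a good maximal
compact subgroup of $G(\A_f)$, Franke proves that the generalised
eigenspace of the trivial Hecke character is a true eigenspace, and he
computes it from an open subset of $\widehat X$.

We need no information on the structure of the Hecke module. We show
that suitable Hecke averages of a compactly supported {\it form}
converge boundedly to an invariant form (Lemma \ref{average}). Since
$S(\Gamma)$ and $S_H(\Gamma)$ have finite volume, one may pass to the
limit in integrals over either of them. This reduces the theorem to a
statement on invariant forms, which is the definition of
$[\widehat Y]$.

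\medskip
Lemma \ref{average} is a weak form of the equidistribution of Hecke
points, and the idea of restricting Hecke averages to a subgroup is
that of Burger and Sarnak \cite{BS}. Equidistribution is usually
obtained from a spectral gap coming from $p$-adic representation theory
(\cite{BC}, 9.5; \cite{COU}) or from Ratner's theorem \cite{EO}.
Koziarz and Maubon \cite{KM} and Tayou and Tholozan \cite{TT} show that
equidistributed cycles converge to an invariant form, and \cite{TT}
interprets this form on the compact dual. Together these results offer
a second route to the criterion. We use none of them, and we never
compute a limit form. Because we are free to choose the averages, the
least norm argument of the mean ergodic theorem of Alaoglu and Birkhoff
\cite{AB} is enough. The use of the density of $G(\Q)$ in $G(\R)$ to
treat non-congruence groups occurs, for another problem, in \cite{V2}.

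\medskip
In section 3 we deduce the following, and apply it to some examples
from \cite{SV}.

\begin{corollary}\label{levels}
If $j([\widehat Y])\neq0$ for one torsion-free arithmetic subgroup of
$G(\Q)$, then $[S_H(\Gamma)]\neq0$ for every such subgroup $\Gamma$.
\end{corollary}

\section{Hecke averages and proof of Theorem \ref{nonvan}}

\subsection{Notation} Write $S=S(\Gamma)$ and $S_H=S_H(\Gamma)$. Give
$X$ a $G(\R)$-invariant metric and $Y$ the induced metric. Forms on $S$
are viewed as $\Gamma$-invariant forms on $X$. We write $|\omega|$ for
the pointwise norm, and $\|\omega\|^2=\int_S|\omega|^2$. We use three
classical facts.

\begin{itemize}
\item[(A)] $S$ and $S_H$ have finite volume \cite{BH}.
\item[(B)] $H^*(S)$ is finite dimensional \cite{R}. Thus Poincar\'e
duality between $H^{D-d}(S)$ and $H^d_c(S)$ is a perfect pairing of
finite dimensional spaces.
\item[(C)] $G(\Q)$ is dense in $G(\R)$ (\cite{PR}, Theorem 7.7).
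\end{itemize}

For $a\in G(\Q)$, the group $\Gamma_a=\Gamma\cap a^{-1}\Gamma a$ has
finite index $m$ in $\Gamma$. Let $\gamma_1=1,\dots,\gamma_m$ represent
$\Gamma_a\bs\Gamma$. The elements $a_i=a\gamma_i$ represent
$\Gamma\bs\Gamma a\Gamma$, and we normalise the Hecke operator by
\[T_a\omega=\frac1m\sum_{i=1}^m a_i^*\omega.\]
In other words, $T_a$ pulls back along the finite covering
$\Gamma_a\bs X\ra S$ given by $x\mapsto ax$, and then averages over the
sheets of the covering given by $x\mapsto x$. So it commutes with
exterior differentiation and preserves compactness of support in $S$.

Let $\cT$ be the set of finite convex combinations of the $T_a$. We
call its elements {\bf Hecke averages}. Each has the shape
\begin{equation}\label{shape}
T\omega=\sum_i t_i\,g_i^*\omega,\qquad g_i\in G(\Q),\quad t_i>0,\quad
\sum_i t_i=1,
\end{equation}
and therefore fixes every invariant form. The next lemma is standard.

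\begin{lemma}\label{formal}
The set $\cT$ is closed under composition. For each $T\in\cT$ there is
a $T'\in\cT$ such that
\begin{equation}\label{adjoint}
\int_S\beta\wedge T\omega=\int_S T'\beta\wedge\omega
\end{equation}
for continuous forms $\beta,\omega$ of complementary degrees, if both
are bounded or one has compact support. In particular,
$\int_S Tu=\int_S u$ for every bounded continuous function $u$.
\end{lemma}

\begin{proof}
The form $T_bT_a\omega$ is the mean of the forms $(a_ib_k)^*\omega$.
Right multiplication by $\Gamma$ permutes the cosets $\Gamma a_ib_k$,
counted with multiplicity. Grouping them into double cosets gives
$T_bT_a\in\cT$.

The map $x\mapsto ax$ is an orientation preserving isometry of
$\Gamma_a\bs X$ onto $\Gamma_{a^{-1}}\bs X$. Comparing volumes, we see
that both have degree $m$ over $S$. Hence
\begin{align*}
\int_S\beta\wedge T_a\omega
&=\frac1m\int_{\Gamma_a\bs X}\beta\wedge a^*\omega\\
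&=\frac1m\int_{\Gamma_{a^{-1}}\bs X}(a^{-1})^*\beta\wedge\omega
=\int_S T_{a^{-1}}\beta\wedge\omega,
\end{align*}
and (\ref{adjoint}) follows by linearity. For the last assertion, take
$\beta$ to be the volume form.
\end{proof}

\begin{lemma}\label{average}
Let $\omega$ be a smooth form of compact support on $S$. There are
$T_1,T_2,\ldots\in\cT$ such that the forms $T_n\omega$ are uniformly
bounded and converge pointwise to an invariant form $\alpha$.
\end{lemma}

\begin{proof}
Choose $T_n\in\cT$ so that $\|T_n\omega\|$ tends to
$\mu=\inf_{T\in\cT}\|T\omega\|$. The $g_i$ in (\ref{shape}) are
isometries of $X$, so bounds for $\omega$ and its covariant derivative
hold equally for all the $T_n\omega$. By the Arzel\`a--Ascoli theorem
we may pass to a subsequence which converges locally uniformly to a
bounded continuous form $\alpha$ on $S$. For $T\in\cT$, the forms
$TT_n\omega$ then converge pointwise and boundedly to $T\alpha$. Since
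$TT_n\in\cT$, dominated convergence and (A) give
\[\|T\alpha\|\geq\mu=\|\alpha\|.\]

Let $a\in G(\Q)$ and take $T=\frac12(\mathrm{id}+T_a)$, written as in
(\ref{shape}) with both $1$ and $a$ among the $g_i$. Expanding the
squares at each point of $X$, we find
\[\sum_i t_i\,|g_i^*\alpha-T\alpha|^2=T(|\alpha|^2)-|T\alpha|^2.\]
The right side is thus a non-negative continuous function on $S$. By
Lemma \ref{formal} its integral is
$\|\alpha\|^2-\|T\alpha\|^2\leq0$, so it vanishes identically.
Therefore $a^*\alpha=T\alpha=\alpha$ on $X$. The continuous form
$\alpha$ is fixed by $G(\Q)$, and so, by (C), it is fixed by $G(\R)$.
\end{proof}

\subsection{Proof of Theorem \ref{nonvan}} Let $\xi$ be a closed form
representing $[S_H]$. Let $\eta$ be the invariant form with
$[\widehat\eta]=[\widehat Y]$, so that $[\eta]=j([\widehat Y])$.
Suppose that a closed $d$-form $\omega$ of compact support satisfies
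\[\int_S T_a\xi\wedge\omega=0\qquad\text{for all }a\in G(\Q).\]
By (B), it suffices to show that $\int_S\eta\wedge\omega=0$.

Take $T_n$ and $\alpha$ from Lemma \ref{average}. Dominated convergence
on $S_H$, which has finite volume, and (\ref{adjoint}) give
\[\int_{S_H}\alpha=\lim_n\int_{S_H}T_n\omega
=\lim_n\int_S\xi\wedge T_n\omega
=\lim_n\int_S T_n'\xi\wedge\omega=0.\]
The restriction of $\alpha$ to $Y$ is $H(\R)$-invariant, hence a
constant multiple of the volume form, and so it is zero. This says that
$\alpha$ vanishes on $\wedge^d(\fp\cap\fh)$, or equivalently that
$\widehat\alpha$ pulls back to zero on $\widehat Y$. Consequently
\[\int_{\widehat X}\widehat\eta\wedge\widehat\alpha
=\int_{\widehat Y}\widehat\alpha=0.\]
As $\widehat\eta\wedge\widehat\alpha$ is invariant and of top degree,
it is zero. Hence $\eta\wedge\alpha=0$. Finally, $T_n'\eta=\eta$, so
(\ref{adjoint}) and dominated convergence on $S$ give
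\[\int_S\eta\wedge\omega=\lim_n\int_S\eta\wedge T_n\omega
=\int_S\eta\wedge\alpha=0,\]
as required. \qed

\subsection{Remark}\label{conventions} In \cite{SV}, Hecke translates
are described through the action of $G(\A_f)$ on the direct limit of
the $H^*(S(\Gamma))$ over congruence subgroups. In that limit
$T_a[S_H]$ is the mean of the classes $a_i^*[S_H]$, which are
translates of $[S_H]$ by elements of $G(\Q)\subset G(\A_f)$. So Theorem
\ref{nonvan} gives the adelic statement, with $\Gamma'=\Gamma$.

The connectedness convention costs nothing in the setting of
\cite{SV}. The group $G(\R)$ is connected when $G$ is simply connected.
If $H(\R)$ is not connected, intersect $H(\R)$, $K_H$ and
$f^{-1}(\Gamma)$ with its identity component. The proof is unchanged.
This replaces $S_H$ and $\widehat Y$ by oriented finite covers, so
their classes, if already defined, are multiplied by non-zero integers.

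\section{Applications}

\subsection{Proof of Corollary \ref{levels}} Any two arithmetic
subgroups of $G(\Q)$ are commensurable. Pull-back along a finite
covering is injective on complex cohomology and is compatible with the
Borel maps. The kernel of $j$ is therefore independent of $\Gamma$, and
Theorem \ref{nonvan} applies to each $\Gamma$. \qed

\subsection{Example} In sections 3 and 4 of \cite{SV} it is shown that
$j([\widehat Y])\neq0$ for
\[R_{E/\Q}(Sp_{2n})\subset R_{E/\Q}(SL_{2n})\quad\text{and}\quad
Sp_{2r}\times Sp_{2s}\subset Sp_{2r+2s},\]
where $E$ is an imaginary quadratic field and $R_{E/\Q}$ is restriction
of scalars. By Corollary \ref{levels}, the corresponding modular
symbols are non-zero for every torsion-free arithmetic group. These
computations of $j([\widehat Y])$ use Franke's description of the
kernel of the Borel map. We have not reproved that description, and it
plays no part in the proof of Theorem \ref{nonvan}.

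\end{document}
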